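\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\suma}{\sum_{\substack{a=1\\ (a,q)=1}}^{q}}

\begin{document}
\title[Sums of unlike powers]{Sums of unlike powers: a short proof of the theorem of Liu and Zhao}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Liu and Zhao that the equation
$$n=x_1^2+x_2^3+\cdots+x_{13}^{14}$$
is soluble in positive integers for every large $n$. Apart from textbook results, the only input is a list of permissible exponents due to Vaughan and Wooley.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the solubility in positive integers of the equation
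\begin{equation}\label{rep}
n=x_1^2+x_2^3+\cdots+x_s^{s+1}
\end{equation}
for all large $n$. Roth \cite{Roth} showed that one may take $s=50$. After work of Thanigasalam \cite{Th1,Th2,Th3}, Vaughan \cite{V70,V71} and Br\"udern \cite{Br87,Br88}, the number of variables was brought down to $14$ by Ford \cite{Ford1,Ford}, and then to $13$ by Liu and Zhao \cite{LZ}. A recent preprint of Mermet \cite{Mer}, which draws on later work of Br\"udern and Wooley \cite{BW23}, treats thirteen variables with the last exponent raised to $17$.

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Liu and Zhao]\label{main}
For every sufficiently large integer $n$ there are positive integers $x_1,\ldots,x_{13}$ with
$$n=x_1^2+x_2^3+\cdots+x_{13}^{14}.$$
\end{theorem}

Two changes account for the simplification. The first concerns the mean square of the generating function for the exponents $3,4,12,13,14$, in which Liu and Zhao save a factor $n^{7/9-0.004453}$ over the trivial bound. The exponent $7/9$ is a threshold. A saving of $n^{7/9}$ disposes of the rational points with denominator $q\ge n^{4/9}$, and it turns out that the classical pointwise estimate for the cubic Weyl sum is adequate for $q\le n^{4/9}$. We reach this threshold by one elementary inequality, Lemma \ref{dav}, applied first to the fourth power and then to the cube. Three of the main tools of \cite{LZ} then become unnecessary: Ford's iterative estimates for mixed mean values \cite{Ford}, Br\"udern's Kloosterman refinement \cite{Br91}, and the seventh moment estimate of Br\"udern and Wooley \cite{BW00}.

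The second change lies in the choice of weights. We weight the square so that the integration around each rational point can be carried out exactly. The number of representations is thereby reduced to a finite sum over fractions $a/q$, and no singular integral appears. We also take each variable of exponent at least $5$ to be a product of many short unrestricted variables, so that small denominators are handled by periodicity. The Siegel--Walfisz theorem, the bilinear estimate of Kawada and Wooley, and McDonagh's divisor sum estimate, all of which enter the pruning in \cite{LZ}, are not needed.

Several ideas are borrowed, although we prove the statements in which they occur. From \cite{LZ} we keep the division of the exponents into two groups, the H\"older exponents for the group $5,\ldots,11$, and the use of a factorization before the large sieve (see also \cite[Theorem 4.2]{BW23}). Lemma \ref{dav} sharpens \cite[Lemma 4.2]{LZ}, which in turn refines a lemma of Davenport \cite{Dav}. Products of unrestricted variables are used in place of smooth numbers by Davidson \cite{Dvs}. The approximation of a Weyl sum by the sum of all its major arc approximants is familiar from work of Bourgain \cite{Bou}. The results that we quote are the permissible exponents in Lemma \ref{VWlemma}, the large sieve inequality, the classical estimates in Lemma \ref{classical}, and the Cauchy--Davenport theorem.

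Throughout, $e(z)=e^{2\pi iz}$, the divisor function is $\tau$, and $\|f\|^2=\int_0^1|f(\alpha)|^2d\alpha$. The integer $n$ is large. An estimate containing $\varepsilon$ is asserted for every small $\varepsilon>0$, with an implied constant that may depend on $\varepsilon$.

\section{Outline of the proof}

We call $U(\alpha)=\sum_u\rho(u)e(u\alpha)$ a \emph{normalized sum} if $\rho$ is a non-negative function on $\Z$ with finite support and $\sum_u\rho(u)=1$. The integers $u$ with $\rho(u)>0$ are its \emph{frequencies}. A product of normalized sums is again a normalized sum.

Fix an integer $r\ge\max(10^5,20/\eta)$, where $\eta$ is the absolute constant in Lemma \ref{VWlemma}. Thus $r$ does not depend on $\varepsilon$ or $n$. Put
$$N=n^{25/27},\qquad X_3=\lfloor \tfrac14n^{1/3}\rfloor,\qquad X_4=\lfloor N^{1/4}\rfloor,$$
and
$$f_k(\alpha)=\frac1{X_k}\sum_{X_k<x\le 2X_k}e(x^k\alpha)\qquad(k=3,4).$$
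For the higher powers, put
$$R_k=\lfloor\tfrac12 n^{1/(kr)}\rfloor\quad(5\le k\le 11),\qquad R_k=\lfloor N^{1/(kr)}\rfloor\quad(12\le k\le 14),$$
and
$$g_{k,t}(\alpha)=R_k^{-t}\sum_{1\le y_1,\ldots,y_t\le R_k}e\big((y_1\cdots y_t)^k\alpha\big),\qquad g_k=g_{k,r}.$$
We group these sums as
$$E=g_{12}g_{13}g_{14},\qquad F=f_4E,\qquad G=g_5g_6\cdots g_{11},\qquad K=f_3FG.$$
The frequencies of $F$ lie in $[0,19N]$. Those of $K$ are of the form $x_2^3+\cdots+x_{13}^{14}$ with positive integers $x_i$, and they do not exceed $\frac18n+19N+\frac7{32}n\le\frac12n$.

Fix a smooth function $w:\R\to[0,1]$, supported in $[1/4,4]$ and equal to $1$ on $[1/2,1]$. Let
$$f_2(\alpha)=\sum_{x\ge1}2x\,w(x^2/n)e(x^2\alpha)$$
and
$$\mathcal N(n)=\int_0^1f_2(\alpha)K(\alpha)e(-n\alpha)\,d\alpha .$$
Then $\mathcal N(n)$ counts solutions of \eqref{rep} with $s=13$ and with non-negative weights, so it suffices to show that $\mathcal N(n)\gg1$. The argument rests on two mean value estimates.

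\begin{lemma}\label{lemG}
One has $\|G\|^2\ll n^{-3/4}$. Moreover, if $n^{1/20}\le Q\le n^{1/2}$, then
$$\sum_{q\le Q}\suma|G(a/q)|^2\ll Q^{\frac12-\frac1{1000}}.$$
\end{lemma}

\begin{lemma}\label{lemF}
One has $\|F\|^2\ll n^{-4/9}$ and $\|f_3F\|^2\ll n^{-7/9+\varepsilon}$.
\end{lemma}

Lemma \ref{lemG} is proved in Sections 3 and 5, and Lemma \ref{lemF} in Section 4. Now write
$$S_k(q,a)=\sum_{x=1}^qe(ax^k/q),\qquad B(q)=\suma\frac{S_2(q,a)}{q}K(a/q)e(-an/q).$$
In Section 6 we remove the integration over $\alpha$.

\begin{lemma}\label{lemN}
One has
$$\mathcal N(n)=\sum_{q\le n^{1/2}}B(q)+O(n^{-\frac1{72}+\varepsilon}).$$
\end{lemma}

In Section 7 we show that only small denominators matter.

\begin{lemma}\label{lemB}
If $1\le Q\le n^{1/2}$, then
$$\sum_{Q/2<q\le Q}|B(q)|\ll n^{\varepsilon}Q^{-\frac1{2000}}.$$
\end{lemma}

The terms with $q$ below a small power of $n$ form a truncated singular series, which is evaluated in Section 8.

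\section{Mean value estimates for smooth Weyl sums}

Let $\mathcal A(P,R)$ be the set of positive integers up to $P$ with no prime factor exceeding $R$. The numbers $\lambda_{k,s}$ in the following tables are permissible exponents of Vaughan and Wooley. Those with $k\le6$ come from the Appendix of \cite{VW}, and the others from Sections 9--16 of \cite{VW2}. We give them as they are quoted in \cite{LZ}.

\medskip
\begin{center}
\begin{tabular}[t]{rr|r|c|c}
$k$&$s$&$\lambda_{k,s}$&$\alpha_{k,s}$&$3960\,\theta_{k,s}$\\ \hline
5&4&4.4386563&0.7122&990\\
6&6&7.2315633&0.7947&660\\
7&6&7.0143820&0.7122&373\\
7&7&8.5410894&0.7798&246\\
8&8&9.8428621&0.7696&495\\
9&9&11.1425026&0.7619&440\\
10&10&12.4375675&0.7562&396\\
11&11&13.7292224&0.7518&360
\end{tabular}
\qquad
\begin{tabular}[t]{rr|r|c}
$k$&$s$&$\lambda_{k,s}$&$\alpha_{k,s}$\\ \hline
12&3&3.0173811&0.2485\\
13&3&3.0139128&0.2296\\
13&4&4.0980713&0.3001\\
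14&3&3.0113494&0.2134\\
14&5&5.2216967&0.3413
\end{tabular}
\end{center}
\medskip

\begin{lemma}[Vaughan and Wooley]\label{VWlemma}
There is an absolute constant $\eta>0$ such that, for each tabulated pair $(k,s)$, the equation
$$x_1^k+\cdots+x_s^k=x_{s+1}^k+\cdots+x_{2s}^k$$
has $O(P^{\lambda_{k,s}+10^{-5}})$ solutions with all $x_i\in\mathcal A(P,P^\eta)$.
\end{lemma}

The entry $\alpha_{k,s}$ is $(2s-\lambda_{k,s})/k$ rounded down, and in every case $k\alpha_{k,s}<2s-\lambda_{k,s}-10^{-4}$. The $\theta_{k,s}$ are weights for H\"older's inequality.

\begin{lemma}\label{moment}
If $(k,s)$ is a tabulated pair and $r/20\le t\le r$, then
$$\int_0^1|g_{k,t}(\alpha)|^{2s}d\alpha\ll (R_k^{kt})^{-\alpha_{k,s}}.$$
\end{lemma}

\begin{proof}
Let $P=R_k^t$. Since $1/t\le\eta$, every product $y_1\cdots y_t$ with $y_i\le R_k$ lies in $\mathcal A(P,P^\eta)$, and each integer arises $O(P^\varepsilon)$ times as such a product. By orthogonality and Lemma \ref{VWlemma}, the integral is $O(P^{-2s+\lambda_{k,s}+10^{-4}})$.
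\end{proof}

With sums and products taken over the first table, one has
\begin{equation}\label{weights}
|G|^2=\prod|g_k|^{2s\theta_{k,s}},\qquad \sum\theta_{k,s}=1,\qquad \sum\theta_{k,s}\alpha_{k,s}=\frac{2973.3526}{3960}>0.7508.
\end{equation}
As $R_k^{kr}\gg n$ for $k\le 11$, H\"older's inequality and Lemma \ref{moment} give $\|G\|^2\ll n^{-3/4}$. This is the first assertion of Lemma \ref{lemG}.

For $k\ge12$ we have $R_k^{kr}\gg N$. Also $\frac13+\frac14+\frac25<1$, and
$$\tfrac13(\alpha_{12,3}+\alpha_{13,3}+\alpha_{14,3})>0.23,\qquad \tfrac13\alpha_{12,3}+\tfrac14\alpha_{13,4}+\tfrac25\alpha_{14,5}>0.29.$$
Two more applications of H\"older's inequality on $[0,1]$ therefore yield
\begin{equation}\label{boundE}
\|E\|^2\ll N^{-0.23},\qquad \|Eg_{14}\|^2\ll N^{-0.29}.
\end{equation}

\section{An inequality of Davenport's type}

The case $V=1$ of the next lemma is essentially Davenport's. The ideas of ordering the multiplicities and of placing both copies of $V$ on one side of Cauchy's inequality are due to Liu and Zhao. Our gain is in the middle term, where they have a larger quantity involving the mean square of $UV^2$.

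\begin{lemma}\label{dav}
Let $k\ge3$ be fixed, let $P$ be a positive integer, and let $f(\alpha)=P^{-1}\sum_{P<x\le2P}e(x^k\alpha)$. Let $U$ and $V$ be normalized sums such that the frequencies of $UV$ lie in $[0,M]$, and put $H=\min(P,MP^{1-k})$. Then
$$\|fUV\|^2\ll P^{-1}\|UV\|^2+HP^{-2}\|U\|^2+H^{1/2}P^{-2+\varepsilon}\|UV^2\|.$$
\end{lemma}

\begin{proof}
Let $\rho$ and $\sigma$ be the coefficients of $U$ and $V$. By orthogonality, $P^2\|fUV\|^2$ is the sum of $\rho(u)\rho(u')\sigma(v)\sigma(v')$ over the solutions of
$$x^k+u+v=y^k+u'+v',\qquad P<x,y\le 2P.$$
The solutions with $x=y$ contribute $P\|UV\|^2$. Let $\mathcal S$ be the contribution of the others. In any of these with non-zero weight, $h=x-y$ satisfies $1\le|h|\le H$, and the equation reads
$$u=b-\psi_h(y),\qquad\text{where}\quad b=u'+v'-v,\quad \psi_h(y)=(y+h)^k-y^k.$$
By symmetry we may impose the condition $\rho(u)\le\rho(u')$ at the cost of a factor $2$.

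Below, $y$ and $z$ run over $(P,2P]$, and $1\le |h|\le H$. Fix $h,u',v,v'$, and let $Z$ be the sum over $y$ of those terms $\rho(b-\psi_h(y))$ that do not exceed $\rho(u')$. Then $Z^2\le\rho(u')Z+T(h,b)$, where
$$T(h,b)=\sum_{y\ne z}\rho(b-\psi_h(y))\rho(b-\psi_h(z)).$$
Hence $Z\le\rho(u')+T(h,b)^{1/2}$. Multiply by $\rho(u')\sigma(v)\sigma(v')$ and sum over $h,u',v,v'$. If $\omega(b)$ denotes the coefficient of $e(b\alpha)$ in $U|V|^2$, we obtain
$$\mathcal S\le4H\|U\|^2+2\sum_{h,b}\omega(b)T(h,b)^{1/2}.$$
Since $\sum_{h,b}\omega(b)^2\le2H\|UV^2\|^2$, the lemma will follow from Cauchy's inequality once we show that $\sum_{h,b}T(h,b)\ll P^\varepsilon$. Now
$$\sum_{h,b}T(h,b)=\sum_{u_1,u_2}\rho(u_1)\rho(u_2)\,\#\{(h,y,z):\ y\ne z,\ \psi_h(y)-\psi_h(z)=u_2-u_1\}.$$
The function $\psi_h$ is strictly monotonic on $(P,2P]$. Thus $\psi_h(y)-\psi_h(z)$ is a non-zero integer of size $O(P^k)$, and it is divisible by $h$ and by $y-z$. Given $u_1$ and $u_2$, there are therefore $O(P^\varepsilon)$ choices for $h$ and $y-z$. For each choice, $z$ satisfies a polynomial equation of degree $k-2\ge1$. As $\sum_u\rho(u)=1$, the required bound follows.
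\end{proof}

\begin{proof}[Proof of Lemma \ref{lemF}]
First apply Lemma \ref{dav} with $k=4$, $P=X_4$ and $V=1$, using only $H\le P$. For $U=E$ and for $U=Eg_{14}$ this gives
$$\|f_4U\|^2\ll N^{-1/4}\|U\|^2+N^{-3/8+\varepsilon}\|U\|.$$
In view of \eqref{boundE}, it follows that
\begin{equation}\label{boundF}
\|F\|^2\ll N^{-0.48}=n^{-\frac49},\qquad \|Fg_{14}\|^2\ll N^{-0.52+\varepsilon}\ll n^{-\frac{13}{27}+\varepsilon}.
\end{equation}

Next take $k=3$, $P=X_3$, $U=f_4g_{12}g_{13}$, $V=g_{14}$ and $M=19N$. Then $UV=F$ and $H\ll n^{7/27}$. Since $V$ has at most $N^{1/14}\le n^{2/27}$ frequencies, we have $\|V\|^2\ge n^{-2/27}$. Counting diagonal solutions shows that $\|F\|^2\ge\|U\|^2\|V\|^2$, and so $\|U\|^2\le n^{2/27}\|F\|^2$. Lemma \ref{dav} and \eqref{boundF} now give
$$\|f_3F\|^2\ll n^{-\frac13-\frac49}+n^{\frac7{27}-\frac23+\frac2{27}-\frac49}+n^{\frac7{54}-\frac23-\frac{13}{54}+\varepsilon}.$$
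Apart from $\varepsilon$, each of the three exponents equals $-7/9$.
\end{proof}

\section{The large sieve}

We use the large sieve in its usual form for Farey fractions (see \cite[Lemma 5.3]{V}).

\begin{lemma}[Large sieve inequality]\label{LS}
If $Q\ge1$ and $W(\alpha)=\sum_{0\le m\le M}c_me(m\alpha)$ with complex coefficients $c_m$, then
$$\sum_{q\le Q}\suma|W(a/q)|^2\ll(M+Q^2)\|W\|^2.$$
\end{lemma}

For positive integers $R$ and $q$ one has $\sum_{y\le R}(y,q)\le\sum_{d\mid q}d\lfloor R/d\rfloor\le R\tau(q)$. Since $(yy',q)\le(y,q)(y',q)$, it follows that
\begin{equation}\label{gcd}
R^{-j}\sum_{1\le y_1,\ldots,y_j\le R}(y_1\cdots y_j,q)\le\tau(q)^j\ll q^\varepsilon\qquad(0\le j\le r).
\end{equation}

\begin{lemma}\label{scale}
Let $(k,s)$ be a pair in the first table, and let $n^{1/20}\le Q\le n^{1/2}$. Then
$$\sum_{q\le Q}\suma|g_k(a/q)|^{2s}\ll n^{2/r}Q^{2-2\alpha_{k,s}}.$$
\end{lemma}

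\begin{proof}
Let $t$ be the largest integer with $n^{t/r}\le Q^2$. Then $r/20\le t\le r$, and
\begin{equation}\label{length}
Q^2n^{-1/r}\ll R_k^{kt}\le Q^2.
\end{equation}
Write $m=y_{t+1}\cdots y_r$, and let $\E$ denote the average over $1\le y_{t+1},\ldots,y_r\le R_k$. Then $g_k(\alpha)=\E\,g_{k,t}(m^k\alpha)$. By H\"older's inequality, \eqref{gcd} and the fact that $2s-1\ge k$, for $q\le Q$ we have
\begin{align*}
|g_k(a/q)|^{2s}&\le\big(\E\,(m,q)\big)^{2s-1}\,\E\big((m,q)^{1-2s}|g_{k,t}(am^k/q)|^{2s}\big)\\
&\ll n^\varepsilon\,\E\big((m,q)^{-k}|g_{k,t}(am^k/q)|^{2s}\big).
\end{align*}

Fix $m$ and a divisor $d$ of $m$, and consider the reduced fractions $a/q$ modulo $1$ with $q\le Q$ and $(m,q)=d$. Multiplication by $m^k$ sends them to fractions with denominator at most $Q$. If $a/q$ and $a'/q'$ have the same image, then the denominator of their difference divides
$$(m^k,[q,q'])=[(m^k,q),(m^k,q')],$$
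and hence divides $d^k$. So each image occurs at most $d^k$ times, which is compensated by the factor $(m,q)^{-k}$. Summing over the $O(n^\varepsilon)$ divisors $d$ and averaging over $m$, we find that
$$\sum_{q\le Q}\suma|g_k(a/q)|^{2s}\ll n^\varepsilon\sum_{q\le Q}\suma|g_{k,t}(a/q)|^{2s}.$$
The frequencies of $g_{k,t}^s$ lie in $[0,sQ^2]$. By Lemma \ref{LS}, Lemma \ref{moment} and \eqref{length}, the right hand side is $O\big(n^\varepsilon Q^2(Q^2n^{-1/r})^{-\alpha_{k,s}}\big)$. This suffices because $\alpha_{k,s}<1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemG}]
Only the second assertion remains. By \eqref{weights}, H\"older's inequality and Lemma \ref{scale}, the sum in question is $O(n^{2/r}Q^{0.4984})$. Finally, $n^{2/r}\le Q^{40/r}\le Q^{0.0004}$.
\end{proof}

\section{The proof of Lemma \ref{lemN}}

The following classical estimates are Theorems 4.1 and 4.2 of \cite{V}.

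\begin{lemma}\label{classical}
Let $k\ge2$ be fixed, and let $(a,q)=1$. Then $S_k(q,a)\ll q^{1-1/k}$. Moreover, for $X\ge1$ and $\alpha=a/q+\beta$ one has
$$\sum_{1\le x\le X}e(x^k\alpha)=\frac{S_k(q,a)}q\int_0^Xe(x^k\beta)\,dx+O\big(q^{\frac12+\varepsilon}(1+X^k|\beta|)^{\frac12}\big).$$
\end{lemma}

Let
$$I(\beta)=\int_0^\infty2x\,w(x^2/n)e(x^2\beta)\,dx=\int_{\R}w(\xi/n)e(\xi\beta)\,d\xi.$$
Integration by parts gives $I(\beta)\ll n(1+n|\beta|)^{-2}$. We may therefore define a function of period $1$ by
$$f_2^*(\alpha)=\sum_{q\le n^{1/2}}\ \sum_{\substack{a\in\Z\\ (a,q)=1}}\frac{S_2(q,a)}qI(\alpha-a/q).$$

\begin{lemma}\label{square}
Uniformly for $\alpha\in\R$, one has $f_2(\alpha)-f_2^*(\alpha)\ll n^{3/4+\varepsilon}$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le n^{1/2}$ and $|q\alpha-a|\le n^{-1/2}$. The weight $2x\,w(x^2/n)$ vanishes for $x>2n^{1/2}$ and has total variation $O(n^{1/2})$. Hence Lemma \ref{classical} and partial summation give
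$$f_2(\alpha)=q^{-1}S_2(q,a)I(\alpha-a/q)+O(n^{3/4+\varepsilon}).$$
Let $a'/q'$ be any other fraction occurring in $f_2^*$, and put $\beta'=\alpha-a'/q'$. Then
$$1\le|aq'-a'q|\le q'|q\alpha-a|+qq'|\beta'|\le n^{-1/2}q'(1+n|\beta'|).$$
The corresponding term of $f_2^*(\alpha)$ is therefore
$$\ll n(q')^{-1/2}(1+n|\beta'|)^{-2}\le n^{3/4}(1+n|\beta'|)^{-3/2}.$$
The fractions are at least $1/n$ apart, so these terms sum to $O(n^{3/4})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemN}]
By Lemmas \ref{square}, \ref{lemG} and \ref{lemF}, replacing $f_2$ by $f_2^*$ in the definition of $\mathcal N(n)$ causes an error
$$\ll n^{\frac34+\varepsilon}\|f_3F\|\,\|G\|\ll n^{\frac34-\frac7{18}-\frac38+2\varepsilon}=n^{-\frac1{72}+2\varepsilon}.$$
Fourier inversion gives $\int_\R I(\beta)e(-j\beta)d\beta=w(j/n)$. On splitting the sum over $a\in\Z$ into residue classes modulo $q$, we obtain for each integer $j$ the identity
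$$\int_0^1f_2^*(\alpha)e(-j\alpha)\,d\alpha=w(j/n)\sum_{q\le n^{1/2}}\suma\frac{S_2(q,a)}qe(-aj/q).$$
Take $j=n-m$, where $m$ is a frequency of $K$. Then $n/2\le j\le n$, so $w(j/n)=1$. Summing over $m$ with the coefficients of $K$, we arrive at
$$\int_0^1f_2^*(\alpha)K(\alpha)e(-n\alpha)\,d\alpha=\sum_{q\le n^{1/2}}B(q),$$
and the lemma follows.
\end{proof}

\section{The pruning argument}

We need only the simplest discrete form of Br\"udern's pruning lemma \cite{Br88}.

\begin{lemma}\label{prune}
If $U$ is a normalized sum with frequencies in $[0,n]$, then
$$\sum_{q\le Q}\sum_{a=1}^q|U(a/q)|^2\ll Q^2\|U\|^2+Qn^\varepsilon.$$
\end{lemma}

\begin{proof}
With $\rho$ the coefficients of $U$, the left hand side equals
$$\sum_{u,u'}\rho(u)\rho(u')\sum_{\substack{q\le Q\\ q\mid u-u'}}q.$$
The inner sum is at most $Q^2$ if $u=u'$, and is $O(Qn^\varepsilon)$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
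For a function $W$ of period $1$, write
$$\Sigma(W)=\sum_{Q/2<q\le Q}\suma|W(a/q)|^2.$$
At the fractions in this sum, Lemma \ref{classical} with $\beta=0$ gives
\begin{equation}\label{point}
q^{-1}S_2(q,a)\ll Q^{-1/2},\qquad f_k(a/q)\ll Q^{-1/k}+Q^{1/2+\varepsilon}X_k^{-1}\quad(k=3,4).
\end{equation}

Suppose first that $Q\ge n^{1/20}$. We claim that
\begin{equation}\label{key}
\Sigma(f_3F)\ll n^\varepsilon Q^{1/2}.
\end{equation}
If $Q\ge n^{4/9}$, then Lemmas \ref{LS} and \ref{lemF} give $\Sigma(f_3F)\ll n\|f_3F\|^2\ll n^{2/9+\varepsilon}$, which implies \eqref{key}. If $Q\le n^{4/9}$, then $X_3\gg Q^{3/4}$, so that $|f_3(a/q)|^2\ll n^\varepsilon Q^{-1/2}$ by \eqref{point}. In this case Lemmas \ref{prune} and \ref{lemF} give $\Sigma(F)\ll n^\varepsilon Q$, and \eqref{key} follows again. By Cauchy's inequality, \eqref{key} and Lemma \ref{lemG},
$$\sum_{Q/2<q\le Q}|B(q)|\ll Q^{-\frac12}\,\Sigma(f_3F)^{\frac12}\,\Sigma(G)^{\frac12}\ll n^\varepsilon Q^{-\frac1{2000}}.$$

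Now suppose that $Q<n^{1/20}$. Then \eqref{point} gives $f_k(a/q)\ll Q^{-1/k}$ for $k=3,4$. By \eqref{boundE} and Lemma \ref{lemG}, both $\|E\|^2$ and $\|G\|^2$ are $O(Q^{-1})$. Thus $\Sigma(E)$ and $\Sigma(G)$ are $O(n^\varepsilon Q)$ by Lemma \ref{prune}, and
\[\sum_{Q/2<q\le Q}|B(q)|\ll Q^{-\frac12-\frac13-\frac14}\,\Sigma(E)^{\frac12}\,\Sigma(G)^{\frac12}\ll n^\varepsilon Q^{-\frac1{12}}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{main}}

Consider the polynomial
$$\Phi=z_2^2+z_3^3+z_4^4+\sum_{k=5}^{14}(z_{k,1}\cdots z_{k,r})^k$$
in $D=10r+3$ variables, and define
$$A(q)=q^{-D}\suma\ \sum_{\mathbf z\bmod q}e\big(a(\Phi(\mathbf z)-n)/q\big),\qquad \mathfrak S(n)=\sum_{q=1}^\infty A(q).$$

\begin{lemma}\label{series}
Uniformly in $n$, one has $A(q)\ll q^{-5/4}$ and $\mathfrak S(n)\gg1$.
\end{lemma}

\begin{proof}
If $(a,q)=1$ and $m\ge1$, then Lemma \ref{classical} gives
$$q^{-1}S_k(q,am^k)\ll\big(q/(m^k,q)\big)^{-1/k}\le q^{-1/k}(m,q).$$
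For $k\ge5$ we take $m=z_{k,2}\cdots z_{k,r}$ and apply \eqref{gcd} with $R=q$. Thus, for each $k$, the variables of exponent $k$ contribute a factor $O(q^{-1/k+\varepsilon})$ to the average over $\mathbf z$. Since $\sum_{k=2}^{14}1/k>9/4$, the bound for $A(q)$ follows.

By the Chinese remainder theorem, $A(q)$ is multiplicative. Hence $\mathfrak S(n)=\prod_p\chi_p$, where $\chi_p=\sum_{l\ge0}A(p^l)=1+O(p^{-5/4})$. By orthogonality,
$$\chi_p=\lim_{l\to\infty}p^{-l(D-1)}\,\#\{\mathbf z\bmod p^l:\ \Phi(\mathbf z)\equiv n\ (\mathrm{mod}\ p^l)\}.$$
It is now enough to show that $\chi_p\ge p^{1-D}$ for every prime $p$.

Choose $j\in\{2,3\}$ with $p\nmid j$. There are at least $1+(p-1)/k$ residues modulo $p$ that are $k$-th powers, zero included. The Cauchy--Davenport theorem states that $|\mathcal X+\mathcal Y|\ge\min(p,|\mathcal X|+|\mathcal Y|-1)$ for non-empty sets $\mathcal X,\mathcal Y$ of residues modulo $p$. The reciprocals of the twelve exponents $k\ne j$ have sum greater than $1$, so the sum of the corresponding terms of $\Phi$ takes every value modulo $p$. Therefore $\Phi\equiv n\pmod p$ has a solution with $z_j=1$. By Hensel's lemma applied to $z_j$, each of the $p^{(l-1)(D-1)}$ lifts of the other coordinates extends to a solution modulo $p^l$. This gives $\chi_p\ge p^{1-D}$.
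\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Q_0=n^{1/(64r)}$. By Lemma \ref{lemN}, Lemma \ref{lemB} and a dyadic dissection, with $\varepsilon$ small in terms of $r$, we have
$$\mathcal N(n)=\sum_{q\le Q_0}B(q)+o(1).$$
If a function has period $q$ and modulus at most $1$, then its average over $L$ consecutive integers differs from its average over a period by $O(q/L)$. Each variable in $K$ runs over an interval of length $\gg N^{1/(14r)}\ge Q_0^4$. Applying this observation to one variable of $K(a/q)$ at a time, we obtain $B(q)=A(q)+O(q^2Q_0^{-4})$. Consequently, by Lemma \ref{series},
$$\mathcal N(n)=\sum_{q\le Q_0}A(q)+o(1)=\mathfrak S(n)+o(1)\gg1.$$
Hence \eqref{rep} has a solution in positive integers with $s=13$ whenever $n$ is sufficiently large.
\end{proof}

\end{document}
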